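\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,esint}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\LS}{\mathcal{LS}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\dat}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\head}[1]{\paragraph{\textmd{\textit{#1}}}}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Validity and failure of the Kirchhoff approximation for elastic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

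\begin{document}
\maketitle

\begin{abstract}
Kirchhoff's nonlocal wave equation is obtained from the equations of an elastic string by formally neglecting longitudinal inertia. We determine when this step is legitimate.

If the initial tension is uniform and the initial velocity is transversal, the exact string converges to the solution of Kirchhoff's equation on the whole life span of the latter. Around global solutions this gives explicit lower bounds for the time of the first singularity. The convergence extends to weak solutions, including those of three-dimensional elastodynamics in a thin cylinder whenever they exist.

For all other smooth taut data, such as a purely transversal planar pluck, the approximation is unstable. For generic smooth data it fails in the energy norm on every time interval.

\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L72, 35B25, 74K05, 74B20.
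\end{abstract}

\section{Introduction}

Let an elastic string with fixed ends occupy at rest the segment from $0$ to $\pi\ii$, where $\ii=(1,0,0)$. Its position $r(\tau,x)\in\re^{3}$ obeys the quasilinear system (see~\cite{Antman})
\[
r_{\tau\tau}=\left(\mathcal{T}\left(\tfrac{1}{2}(|r_{x}|^{2}-1)\right)r_{x}\right)_{x},
\]
where $\mathcal{T}$ describes the material. We choose units in which $\mathcal{T}'(0)=1$, and we write $\mathcal{T}(0)=\ep^{2}$. The small number $\ep$ is approximately the ratio between the speeds of transversal and longitudinal waves. With the scaling
\[
r=x\ii+\ep y(t,x),\qquad t=\ep\tau,\qquad y=(\ep w,u)\in\re\times\re^{2},
\]
the system becomes
\begin{equation}
y_{tt}=(m_{\ep}(e)P)_{x},
\label{eq:string}
\end{equation}
where $m_{\ep}(e):=\ep^{-2}\mathcal{T}(\ep^{2}e)=1+e+O(\ep^{2})$ and
\begin{equation}
P:=\frac{\ii}{\ep}+y_{x},
\qquad
e:=\frac{|P|^{2}-\ep^{-2}}{2}=w_{x}+\frac{|u_{x}|^{2}}{2}+\frac{\ep^{2}w_{x}^{2}}{2}.
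\label{eq:Pe}
\end{equation}

We call $e$ the strain and $a:=m_{\ep}(e)$ the tension. The first component of (\ref{eq:string}) reads $\ep^{2}w_{tt}=(a(1+\ep^{2}w_{x}))_{x}$. If we put $\ep=0$, the strain no longer depends on $x$. It is then equal to its average, and the transversal displacement solves the equation of G.~Kirchhoff~\cite{Kirchhoff}
\begin{equation}
u_{tt}=(1+s(t))u_{xx},
\qquad
s(t):=\frac{1}{2\pi}\int_{0}^{\pi}|u_{x}(t,x)|^{2}\,dx.
\label{eq:K}
\end{equation}

\head{The two equations}

Equation (\ref{eq:K}) is locally well posed in Sobolev spaces~\cite{Bernstein,AP}, and it has global solutions for analytic and quasi-analytic data~\cite{Bernstein,Nishihara}. Recent work on its variants includes~\cite{CKV,GG26}. In contrast, smooth solutions of nonlinear string equations can form singularities however small the data are~\cite{KM80}. Any justification of (\ref{eq:K}) must therefore show that the exact string stays smooth long enough, or else deal with weak solutions.

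\head{Previous derivations}

The passage from (\ref{eq:string}) to (\ref{eq:K}) has been discussed many times, for example by G.~F.~Carrier~\cite{Carrier} and R.~Narasimha~\cite{Narasimha}. All the derivations that we know are formal.

The closest rigorous result is due to G.~Perla Menzala and E.~Zuazua~\cite{MZ}. They obtained the nonlocal term by letting the longitudinal inertia vanish in a von K\'arm\'an beam. In that problem the bending term $u_{xxxx}$ survives in the limit and makes $u_{x}$ compact. Bending also survives in the dynamic plate and rod models that were derived from three-dimensional elasticity in~\cite{AMM,AA}. For strings, the static theory was derived in~\cite{ABP}.

The theory of fast singular limits~\cite{KM81,Schochet} suggests that longitudinal waves should average out even when they are large at the initial time. That theory does not cover this situation, because the symmetrizer of (\ref{eq:string}) contains the tension, which then oscillates with frequency $1/\ep$.

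\head{Our contribution}

We address the following problem.
\begin{quote}
For which initial data, and for how long, does Kirchhoff's equation describe the transversal motion of an elastic string as $\ep\to 0^{+}$?
\end{quote}

The answer depends on whether the data are \emph{prepared}, meaning that to leading order the initial tension is uniform and the initial velocity is transversal.
\begin{itemize}
\item For smooth prepared data, the exact solution stays classical and converges on every compact subinterval of the life span of the limit (Theorem~\ref{thm:prepared}). Around the known global solutions of (\ref{eq:K}) we obtain explicit diverging lower bounds for its life span.

\item Convergence in the energy norm holds for all Lipschitz weak solutions that do not gain energy and whose data are asymptotically prepared in that norm. This is true for the string (Theorem~\ref{thm:weak}), and for a three-dimensional elastic cylinder of thickness $h\ll\ep$ (Theorem~\ref{thm:3d}).

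\item Near every unprepared taut datum, longitudinal waves pass a fixed amount of energy to short transversal waves in a time $O(\ep|\log\ep|)$. As a consequence, the conclusion suggested by averaging is false in the energy norm for generic smooth data (Theorem~\ref{thm:unprepared}).
\end{itemize}

The three-dimensional result assumes that a weak solution exists, as in~\cite{AMM}. Theorems~\ref{thm:prepared} and~\ref{thm:unprepared} need no such assumption. We do not describe the motion after the instability, and we do not claim that our bounds on the life span are optimal.

\head{Origin of the method}

Our starting point is the paper~\cite{GG} by M.~Ghisi and M.~Gobbino, who perturb the data of a given solution of Kirchhoff's equation. They bound the difference of the two solutions in terms of the growth of the given one alone. A continuity argument then transfers its life span to the perturbed solution, and growth estimates turn this into explicit bounds. We follow this plan with a singular perturbation of the equation in place of a perturbation of the data, and we use their growth estimates directly. What has to be shown is that the factor $1/\ep$ does not enter the growth rate of the difference.

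For weak solutions we use the relative energy method~\cite{Dafermos,Brenier}. The linear mechanism of the instability is the parametric resonance found by F.~Colombini and S.~Spagnolo~\cite{CS} for wave equations with prescribed oscillating speed. We reach the nonlinear regime through approximate solutions of high order, in the spirit of~\cite{Grenier,LT}.

\head{Structure of the paper}

Section~\ref{sec:statements} contains the setting and the results. Section~\ref{sec:estimates} contains two stability estimates and the construction of oscillating approximate solutions. We combine these tools in section~\ref{sec:proofs}.

\section{Statements}\label{sec:statements}

We make two standing assumptions.
\begin{list}{}{\setlength{\leftmargin}{5em}\setlength{\labelwidth}{5em}}
\item[(Hp-$m$)] The function $m_{\ep}(e)$ is a smooth function of $(\ep^{2},e)\in[0,1]\times\re$, with $m_{0}(e)=1+e$. For some $\nu_{0}>0$ it satisfies $\nu_{0}\leq m_{\ep}'\leq 1/\nu_{0}$ and $|m_{\ep}''|\leq 1/\nu_{0}$.
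\item[(Hp-odd)] Displacements and velocities of the string are odd and $2\pi$-periodic in $x$.
\end{list}

A smooth material law satisfies (Hp-$m$) after a modification outside the range of small strains. Assumption (Hp-odd) encodes the fixed ends, and all regularity requirements refer to the periodic functions. We write $\fint$ for the spatial average, $\|\cdot\|$ for the corresponding $L^{2}$ norm, and $M_{\ep}$ for a primitive of $m_{\ep}$.

We need the following facts about the limit equation (see~\cite{AP} for the first one, and~\cite[Theorems~B and~2.5]{GG} for the second).

\begin{thmbibl}[Solutions of Kirchhoff's equation]\label{thm:K}
Let $u_{0}$ and $u_{1}$ be smooth, with sine coefficients $u_{0,k}$ and $u_{1,k}$.
\begin{enumerate}
\item \emph{(Local existence).} Equation (\ref{eq:K}) with data $(u_{0},u_{1})$ has a unique smooth solution on a maximal interval $[0,\LS_{K}(u_{0},u_{1}))$. The quantity $\|u_{t}\|^{2}+2s+s^{2}$ is constant.
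\item \emph{(Growth of global solutions).} Assume that $\sum_{k}(k^{3}|u_{0,k}|^{2}+k|u_{1,k}|^{2})e^{\varphi(k)}$ is finite, where either $\varphi(k)=r_{0}k$ with $r_{0}>0$ (analytic data), or $\varphi(k)=k/\log(2+k)$ (quasi-analytic data). Then the solution is global. Each Sobolev norm of $(u,u_{t})$ is at most $C\exp(\beta t)$ in the first case, and at most $C\exp(\exp(\beta t))$ in the second, for suitable $C,\beta>0$.
\end{enumerate}
\end{thmbibl}

For the exact string we use the unknown $Z=(q,Y,a):=(y_{t},y_{x},m_{\ep}(e))$. Setting $b_{\ep}:=(m_{\ep}^{-1})'$, we obtain
\begin{equation}
q_{t}=(\ep^{-1}\ii+Y)a_{x}+aY_{x},
\qquad
aY_{t}=aq_{x},
\qquad
b_{\ep}(a)a_{t}=(\ep^{-1}\ii+Y)\cdot q_{x}.
\label{eq:first}
\end{equation}

This system propagates the relation $a=m_{\ep}(e)$, and hence it is equivalent to (\ref{eq:string}) when $a>0$. It has the form
\begin{equation}
\cA_{0}(a)Z_{t}=\left(\ep^{-1}\mathcal{L}+\cA_{1}(Z)\right)Z_{x},
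\label{eq:sym}
\end{equation}
where all matrices are symmetric, $\cA_{0}$ is positive for $a>0$, $\mathcal{L}$ is constant, and $\cA_{1}$ is linear in $Z$. The standard local theory applies (see~\cite{Kato} and~\cite[Chapter~2]{Majda}).

\begin{thmbibl}[Classical solutions for fixed $\ep$]\label{thm:Kato}
For every initial value in $H^{2}$ with $a>0$, system (\ref{eq:sym}) has a unique maximal solution in $C^{0}(H^{2})\cap C^{1}(H^{1})$ with $a>0$. It can be continued as long as $\|Z\|_{H^{2}}$ and $\|1/a\|_{\infty}$ stay bounded. On compact subintervals of its life span, it persists under small changes of the initial value and depends continuously on them.
\end{thmbibl}

\begin{defn}[Taut and prepared data]
A \emph{datum} is a quadruple $\dat=(w_{0},w_{1},u_{0},u_{1})$ of smooth odd functions. It prescribes the initial conditions
\[
y(0)=(\ep w_{0},u_{0}),\qquad y_{t}(0)=(w_{1},u_{1}).
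\]
We denote the classical solution by $y_{\ep}=(\ep w_{\ep},u_{\ep})$, its tension by $a_{\ep}$, and its life span by $\LS_{\ep}(\dat)$. The life span is zero if the initial tension is not positive. Let $S(\theta,x)$ solve
\begin{equation}
S_{\theta\theta}=S_{xx},
\qquad
S(0)=1+w_{0}'+\tfrac{1}{2}|u_{0}'|^{2},
\qquad
S_{\theta}(0)=w_{1}'.
\label{eq:S}
\end{equation}
The datum is \emph{taut} if $S>0$ everywhere. It is \emph{prepared} if $S$ is constant, that is, if $w_{1}=0$ and $w_{0}'+\frac{1}{2}|u_{0}'|^{2}$ is constant.
\end{defn}

The function $S$ is $2\pi$-periodic in both variables and even in $x$. It is the leading term of the tension in the fast time $\theta=t/\ep$. Every pair $(u_{0},u_{1})$ belongs to exactly one prepared datum, and this datum is taut. A struck string, with $\dat=(0,0,0,u_{1})$, is prepared. A purely transversal pluck, with $\dat=(0,0,u_{0},0)$ and $u_{0}\neq 0$ planar, is taut but not prepared.

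Our first result justifies Kirchhoff's equation for prepared data.

\begin{thm}[Prepared data]\label{thm:prepared}
Let $\dat$ be prepared, and let $u$ solve (\ref{eq:K}) with data $(u_{0},u_{1})$.
\begin{enumerate}
\item \emph{(Life span).} We have $\displaystyle\liminf_{\ep\to 0^{+}}\LS_{\ep}(\dat)\geq\LS_{K}(u_{0},u_{1})$.

\item \emph{(Convergence).} For every $T<\LS_{K}(u_{0},u_{1})$ there is $C$ such that, for small $\ep$ and all times in $[0,T]$,
\[
\|u_{\ep,x}-u_{x}\|_{H^{2}}+\|u_{\ep,t}-u_{t}\|_{H^{2}}\leq C\ep^{2},
\qquad
\|a_{\ep}-1-s\|_{H^{2}}\leq C\ep.
\]

\item \emph{(Almost global existence).} There is $c>0$ such that, for small $\ep$,
\[
\LS_{\ep}(\dat)\geq
\begin{cases}
c\,|\log\ep| & \text{if $u_{0},u_{1}$ have finitely many modes},\\
c\log|\log\ep| & \text{if $u_{0},u_{1}$ are analytic},\\
c\log\log|\log\ep| & \text{if $u_{0},u_{1}$ are quasi-analytic}.
\end{cases}
\]
\end{enumerate}
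\end{thm}

In the original time $\tau$ these life spans are multiplied by $1/\ep$. Next we allow shocks and regions of negative tension.

\begin{defn}[Energy solutions]
An \emph{energy solution} of (\ref{eq:string}) on $[0,T]$ is a Lipschitz function $y$, with $y_{t}$ weakly continuous in $L^{2}$, that has two properties. First, $\mathcal{H}(t):=\fint\left(\frac{1}{2}|y_{t}|^{2}+M_{\ep}(e)\right)$ satisfies $\mathcal{H}(t)\leq\mathcal{H}(0)$ for every $t$. Second, for every $t$ and every Lipschitz periodic $\varphi$,
\begin{equation}
\left[\fint y_{t}\cdot\varphi\right]_{0}^{t}=\int_{0}^{t}\fint\left(y_{t}\cdot\varphi_{t}-aP\cdot\varphi_{x}\right).
\label{eq:weak}
\end{equation}
\end{defn}

\begin{thm}[Convergence of energy solutions]\label{thm:weak}
Let $u$ be a smooth solution of (\ref{eq:K}) on $[0,T]$. For an energy solution $y$ on $[0,T]$, set
\[
d(t):=\|y_{t}-(0,u_{t})\|+\|y_{x}-(0,u_{x})\|+\|e-s\|.
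\]
There is $C$, independent of $y$ and $\ep$, such that $d(t)\leq C(d(0)+\ep)$ for small $\ep$ and all $t\in[0,T]$.
\end{thm}

For a fixed datum, $d(0)\to 0$ exactly when the datum is prepared. For other data one could still hope that the transversal component converges. To show that in general it does not, we measure how far this component has moved by
\[
\omega_{\ep}(t):=\|u_{\ep,x}(t)-u_{\ep,x}(0)\|+\|u_{\ep,t}(t)-u_{\ep,t}(0)\|.
\]

\begin{thm}[Unprepared data]\label{thm:unprepared}\mbox{}
\begin{enumerate}
\item \emph{(Instability of every unprepared datum).} Let $\dat$ be taut and not prepared. There is $\delta>0$ with the following property. For every integer $n\geq 1$ and every small enough $\ep$, there are a datum $\dat_{\ep}$ and a time $t_{\ep}<\LS_{\ep}(\dat_{\ep})$ such that
\[
\|\dat_{\ep}-\dat\|_{C^{n}}\leq\ep^{n},
\qquad
t_{\ep}\leq C_{n}\ep|\log\ep|,
\]
and the solution with datum $\dat_{\ep}$ satisfies $\omega_{\ep}(t_{\ep})>\delta$.

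\item \emph{(Generic failure).} For every $\dat$ in a residual subset of the taut data, with the $C^{\infty}$ topology, there are $\ep_{k}\to 0$ and $t_{k}\to 0$ with $t_{k}<\LS_{\ep_{k}}(\dat)$ and $\inf_{k}\omega_{\ep_{k}}(t_{k})>0$.

For such a datum there is no $T>0$, and no family of energy solutions on $[0,T]$, for which $(u_{\ep,x},u_{\ep,t})$ converges in $L^{2}$, uniformly in time, to the corresponding pair for (\ref{eq:K}).
\end{enumerate}
\end{thm}

Finally, we replace the string by the cylinder $\Omega:=(0,\pi)\times h\Omega'$, where $\Omega'\subset\re^{2}$ is bounded, open and convex, with barycenter at the origin. We write $x=x_{1}$, and $\langle\cdot\rangle$ for the average over a cross section. If the deformation is $\ep\rho(\ep\tau,\cdot)$, its Green strain is $\ep^{2}E$, where
\[
G:=\nabla\rho,\qquad E:=\tfrac{1}{2}\left(G^{T}G-\ep^{-2}I\right).
\]
With stored energy $\ep^{4}\cW_{\ep}(E)$, the equation of motion is $\rho_{tt}=\operatorname{div}(G\Sigma)$, where $\Sigma:=D\cW_{\ep}(E)$. We assume the following.
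\begin{list}{}{\setlength{\leftmargin}{5em}\setlength{\labelwidth}{5em}}
\item[(Hp-$\cW$)] The function $\cW_{\ep}$ is smooth on symmetric matrices, $D^{2}\cW_{\ep}\geq\nu_{0}$, and its second and third derivatives are bounded uniformly in $\ep$. It is invariant under conjugation by orthogonal matrices that fix $\ii$. The stress at rest $D\cW_{\ep}(0)$ is a multiple of $\ii\otimes\ii$, and $\min\{\cW_{\ep}(E):E_{11}=e\}=M_{\ep}(e)$.
\end{list}

We denote the minimizer by $E^{*}(e)$. In the range of small strains, these assumptions describe a prestretched isotropic material. An example is $\cW_{\ep}(E)=E_{11}+\frac{\lambda_{0}}{2}(\operatorname{tr}E)^{2}+\mu_{0}|E|^{2}$, with positive Lam\'e constants and Young modulus~1.

The lateral surface is free, and the barycenters of the two ends are fixed. Accordingly, an \emph{energy solution} is now a Lipschitz function $\rho$, with $\rho_{t}$ weakly continuous in $L^{2}$, such that:
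\begin{itemize}
\item $|\ep G|\leq 2$ in operator norm, and $y:=\rho-\ep^{-1}x\ii$ satisfies $\langle y\rangle=0$ at both ends;
\item the energy $\fint_{\Omega}(\frac{1}{2}|y_{t}|^{2}+\cW_{\ep}(E))$ never exceeds its initial value;
\item identity (\ref{eq:weak}), with $G\Sigma:\nabla\varphi$ in place of $aP\cdot\varphi_{x}$, holds for all Lipschitz $\varphi$ with $\langle\varphi\rangle=0$ at both ends.
\end{itemize}

\begin{thm}[From three-dimensional elasticity]\label{thm:3d}
Assume (Hp-$\cW$), and let $u$ be a smooth solution of (\ref{eq:K}) on $[0,T]$. For an energy solution in $\Omega$ on $[0,T']\subseteq[0,T]$, set
\[
d_{3}(t):=\|y_{t}-(0,u_{t})\|+\|y_{x}-(0,u_{x})\|+\|E-E^{*}(s)\|.
\]
There is $C$, independent of the energy solution and of $T'$, $\ep$, $h$, such that for small $\ep$
\[
d_{3}(t)\leq C\left(d_{3}(0)+\ep+\frac{h}{\ep}\right)
\qquad\forall t\in[0,T'].
\]
\end{thm}

Initial values with $d_{3}(0)=O(\ep+h/\ep)$ exist for every $u$, as we show in Remark~\ref{rmk:3d}.

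\section{Quantitative estimates}\label{sec:estimates}

We begin by comparing an energy solution with a regular function $\bar{y}$. A bar marks the quantities computed from $\bar{y}$. Although $\bar{P}$ has size $1/\ep$, it enters the estimate only through $\bar{P}\cdot\bar{P}_{t}=\bar{e}_{t}$.

\begin{lemma}[Stability in the energy norm]\label{lemma:energy}
Let $y$ be an energy solution on $[0,T]$. Let $\bar{y}$ be of class $C^{2}$, and set $R:=\bar{y}_{tt}-(\bar{a}\bar{P})_{x}$. Assume that on $[0,T]$
\[
0<a_{0}\leq\bar{a}\leq a_{1},
\qquad
\|\bar{y}_{xt}\|_{\infty}+\|\bar{e}_{t}\|_{\infty}\leq\Gamma,
\qquad
\|R\|\leq r.
\]
Set $z:=y-\bar{y}$ and $\Delta:=\|z_{t}\|+\|z_{x}\|+\|e-\bar{e}\|$. Then
\[
\Delta(t)\leq C(\Delta(0)+rt)\exp(C\Gamma t)\qquad\forall t\in[0,T],
\]
where $C$ depends only on $\nu_{0}$, $a_{0}$, $a_{1}$.
\end{lemma}

\begin{proof}
By (Hp-$m$), the quantity
\[
\cE:=\fint\left(\tfrac{1}{2}|z_{t}|^{2}+\tfrac{1}{2}\bar{a}|z_{x}|^{2}+M_{\ep}(e)-M_{\ep}(\bar{e})-\bar{a}(e-\bar{e})\right)
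\]
is comparable with $\Delta^{2}$. From (\ref{eq:Pe}) we have the exact identity
\begin{equation}
e-\bar{e}=\bar{P}\cdot z_{x}+\tfrac{1}{2}|z_{x}|^{2}.
\label{eq:ee}
\end{equation}
Hence $\cE=\mathcal{H}-\mathcal{B}$, where
\[
\mathcal{B}:=\fint\left(y_{t}\cdot\bar{y}_{t}-\tfrac{1}{2}|\bar{y}_{t}|^{2}+M_{\ep}(\bar{e})+\bar{a}\bar{P}\cdot z_{x}\right).
\]

We use (\ref{eq:weak}) with $\varphi=\bar{y}_{t}$ for the first term, and we integrate by parts in the derivative of the last one. We find that $\mathcal{B}$ is absolutely continuous and
\begin{equation}
\mathcal{B}'=\fint\left(R\cdot z_{t}-Q\right),
\qquad
Q:=(aP-\bar{a}\bar{P})\cdot\bar{P}_{t}-(\bar{a}\bar{P})_{t}\cdot z_{x}.
\label{eq:B}
\end{equation}

Since $P=\bar{P}+z_{x}$ and $\bar{P}\cdot\bar{P}_{t}=\bar{e}_{t}$, identity (\ref{eq:ee}) gives
\[
Q=(a-\bar{a})\,z_{x}\cdot\bar{y}_{xt}
+\bar{e}_{t}\left(a-\bar{a}-m_{\ep}'(\bar{e})(e-\bar{e})+\tfrac{1}{2}m_{\ep}'(\bar{e})|z_{x}|^{2}\right).
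\]
Therefore $\fint|Q|\leq C\Gamma\cE$. Together with $\mathcal{H}(t)\leq\mathcal{H}(0)$, this yields
\[
\cE(t)\leq\cE(0)+C\int_{0}^{t}\left(\Gamma\cE+r\cE^{1/2}\right),
\]
and Gronwall's lemma completes the proof.
\end{proof}

In particular, an energy solution coincides with the classical solution with the same data as long as the latter exists.

The next result plays the role of~\cite[Proposition~3.3]{GG}. It gives an explicit condition under which an approximate solution passes its interval of existence to a true solution. Its proof relies on the fact that $\cA_{0}$ depends only on the tension.

\begin{prop}[Existence around approximate solutions]\label{prop:exist}
Let $\bar{Z}=(\bar{q},\bar{Y},\bar{a})$ be smooth on $[0,T]$, with $0<a_{0}\leq\bar{a}\leq a_{1}$ and $|\bar{Y}|\leq 1/\ep$. Set
\[
\mathcal{R}:=\cA_{0}(\bar{a})\bar{Z}_{t}-\left(\ep^{-1}\mathcal{L}+\cA_{1}(\bar{Z})\right)\bar{Z}_{x}.
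\]
Let $Z(0)\in H^{2}$, and let $1\leq\Gamma\leq B$ and $r>0$ be such that on $[0,T]$
\begin{align*}
\|\bar{Z}_{t}\|_{\infty}+\|\bar{Z}_{x}\|_{\infty}+\ep^{-1}\|\bar{a}_{x}\|_{\infty}&\leq\Gamma,\\
\|\bar{Z}_{t}\|_{H^{2}}+\|\bar{Z}_{x}\|_{H^{2}}+\ep^{-1}\|\bar{a}_{x}\|_{H^{2}}&\leq B,\\
\|Z(0)-\bar{Z}(0)\|_{H^{2}}+\|\mathcal{R}\|_{H^{2}}&\leq r.
\end{align*}
There is $C_{1}$, depending only on $a_{0}$, $a_{1}$ and the function in (Hp-$m$), with the following property. If
\begin{equation}
C_{1}B^{12}\exp(C_{1}\Gamma T)\,r\leq\ep,
\label{eq:small}
\end{equation}
then the solution $Z$ of (\ref{eq:sym}) exists beyond time $T$, and on $[0,T]$ the norm $\|Z-\bar{Z}\|_{H^{2}}$ does not exceed the left-hand side of (\ref{eq:small}).
\end{prop}

\begin{proof}
Set $V:=Z-\bar{Z}$, $v_{j}:=\|V\|_{H^{j}}$ and $v_{-1}:=0$. Let $c_{0}$ be a small constant, and consider the largest subinterval of $[0,T]$, starting at $0$, on which $Z$ exists and
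\begin{equation}
B^{3}(v_{2}+r)\leq c_{0}\ep.
\label{eq:boot}
\end{equation}
On this interval $a_{0}/2\leq a\leq a_{1}+1$, $|Y|\leq 2/\ep$, $|a_{x}|\leq 2\ep\Gamma$ and $|Z_{x}|\leq 2\Gamma$. The difference solves
\[
\cA_{0}(a)V_{t}-\left(\ep^{-1}\mathcal{L}+\cA_{1}(Z)\right)V_{x}=F:=(\cA_{0}(\bar{a})-\cA_{0}(a))\bar{Z}_{t}+\cA_{1}(V)\bar{Z}_{x}-\mathcal{R}.
\]

The Leibniz rule and the embedding $H^{1}\subset L^{\infty}$ give
\[
\|\partial_{x}^{j}F\|+\left\|[\partial_{x}^{j},\cA_{1}(Z)]V_{x}\right\|\leq C\Gamma v_{j}+CB^{j+1}v_{j-1}+Cr,
\qquad j=0,1,2.
\]
From the equation and its first derivative we deduce
\[
\|V_{t}\|\leq C\ep^{-1}v_{1}+CB(v_{0}+r),
\qquad
\|V_{tx}\|\leq C\ep^{-1}v_{2}+CB^{2}(v_{1}+r).
\]
If $c_{0}$ is small, it follows that $\|V_{t}\|_{\infty}\leq 1$, and hence $|a_{t}|\leq 2\Gamma$.

In the commutators with $\cA_{0}(a)$, the factor $1/\ep$ in $V_{t}$ is compensated by the derivatives of $a$. Indeed $|a_{xx}|+|a_{x}|^{2}\leq C\ep B^{2}+|V_{xx}|$, so that
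\begin{align*}
\left\|[\partial_{x},\cA_{0}(a)]V_{t}\right\|&\leq C\ep\Gamma\|V_{t}\|\leq C\Gamma v_{1}+CB^{2}(v_{0}+r),\\
\left\|[\partial_{x}^{2},\cA_{0}(a)]V_{t}\right\|&\leq C\ep\Gamma\|V_{tx}\|+C\ep B^{2}\|V_{t}\|+Cv_{2}\leq C\Gamma v_{2}+CB^{3}(v_{1}+r).
\end{align*}

Let $N_{j}^{2}:=\sum_{i\leq j}\fint\cA_{0}(a)\partial_{x}^{i}V\cdot\partial_{x}^{i}V$, which is comparable with $v_{j}^{2}$. When we differentiate it in time (with the usual mollification for $j=2$), the constant symmetric matrix $\mathcal{L}$ gives no contribution. The estimates above lead to
\[
N_{j}'\leq C\Gamma N_{j}+CB^{3}(N_{j-1}+r),\qquad j=0,1,2,
\]
with $N_{-1}:=0$. Three successive integrations give $v_{2}(t)\leq CB^{9}\exp(C\Gamma t)\,r$. If $C_{1}$ is large, (\ref{eq:small}) implies that (\ref{eq:boot}) holds at $t=0$ and remains true with $c_{0}/2$ in place of $c_{0}$. By continuity and Theorem~\ref{thm:Kato}, the interval is all of $[0,T]$ and $Z$ continues beyond it.
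\end{proof}

The rest of this section concerns unprepared data. A transversal wave with wave number $\lambda/\ep$ moves very little in the fast time, and to leading order it solves at each point the Hill equation
\begin{equation}
B_{\theta\theta}+\lambda^{2}S(\theta,x)B=0.
\label{eq:Hill}
\end{equation}
We find unstable values of $\lambda$ by means of a theorem of G.~Borg~\cite{Borg}.

\begin{thmbibl}[Existence of a spectral gap]\label{thm:Borg}
Let $V$ be a smooth real periodic function. If the spectrum of $-d^{2}/d\tau^{2}+V$ in $L^{2}(\re)$ is a half-line, then $V$ is constant.
\end{thmbibl}

We let the wave number depend on $x$ so that the growth rate is the same on a whole interval. This is the reason why the instability can be seen in $L^{2}$.

\begin{lemma}[Choice of the wave number]\label{lemma:Hill}
Let $\dat$ be taut and not prepared. There are $\gamma>0$, a compact interval $J\subset(0,\pi)$, and a smooth $\kappa:J\to(0,+\infty)$ with the following properties.
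\begin{enumerate}
\item \emph{(Upper bounds).} For integers $k\geq 1$, let $\Phi_{k}(\theta,\tau,x)$ be the matrix that propagates $(B,B_{\theta})$ from $\tau$ to $\theta$ in (\ref{eq:Hill}) with $\lambda=k\kappa(x)$. For $\theta\geq\tau$ and $x\in J$,
\[
|\Phi_{1}|\leq Ce^{\gamma(\theta-\tau)},
\qquad
|\partial_{x}\Phi_{1}|\leq Ce^{2\gamma(\theta-\tau)},
\qquad
|\Phi_{k}|\leq C_{k}e^{2\gamma(\theta-\tau)}.
\]
\item \emph{(Growing solution).} For $\lambda=\kappa(x)$ there is a real solution $e^{\gamma\theta}\Pi(\theta,x)$, where $\Pi\not\equiv 0$ is smooth, $4\pi$-periodic in $\theta$, and supported in the interior of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in(0,\pi)$ and $\lambda>0$, let $H(x,\lambda)$ be the trace of the period map of (\ref{eq:Hill}), and let $e^{2\pi\mu(x,\lambda)}$ be its spectral radius. The determinant is~1, and hence $\mu>0$ exactly when $|H|>2$. The logarithmic derivative of $B_{\theta}^{2}+\lambda^{2}SB^{2}$ is at most $\max|S_{\theta}|/S$, so that $\mu^{*}:=\sup\mu$ is finite.

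We claim that $\mu^{*}>0$. If $S_{\theta}\equiv 0$, then $S$ is constant by (\ref{eq:S}). Thus $S(\cdot,x)$ is nonconstant for some $x\in(0,\pi)$. Put $g:=S^{1/4}$ and $d\tau=S^{1/2}d\theta$. Equation (\ref{eq:Hill}) becomes
\[
-(gB)_{\tau\tau}+V\,gB=\lambda^{2}gB,\qquad V:=g_{\tau\tau}/g.
\]
The positive periodic solution $g$ shows that the spectrum starts at~0. If $V$ were constant, integrating $g_{\tau\tau}=Vg$ over a period would give $V=0$, and $g$ would be constant. By Theorem~\ref{thm:Borg} some $\lambda^{2}>0$ lies in a gap, and there $|H|>2$.

The set where $\mu>\mu^{*}/2$ is open and nonempty. At its points $H(x,\cdot)$ is analytic, and it is nonconstant because $H(x,0)=2$. Hence this set contains a point $(x_{0},\lambda_{0})$ where $H_{\lambda}\neq 0$. We put $\gamma:=\mu(x_{0},\lambda_{0})$, and we define $\kappa$ near $x_{0}$ by $H(x,\kappa(x))=H(x_{0},\lambda_{0})$.

Along this curve the period map has two real, distinct and constant eigenvalues, with moduli $e^{\pm 2\pi\gamma}$. This gives the bound for $\Phi_{1}$, and Duhamel's formula gives the one for $\partial_{x}\Phi_{1}$. A smooth expanding eigenvector, multiplied by a cutoff in $x$, gives~(2). Finally, for each $k$ the period maps with $\lambda=k\kappa(x)$ form a compact family with spectral radius at most $e^{2\pi\mu^{*}}<e^{4\pi\gamma}$. This gives the bound for $\Phi_{k}$.
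\end{proof}

\begin{prop}[Oscillating approximate solutions]\label{prop:WKB}
Let $\dat$ be taut and not prepared, and let $\gamma$ be as in Lemma~\ref{lemma:Hill}. There are positive constants $\delta$, $a_{0}$, $a_{1}$, $C_{2}$ with the following property. Given integers $n\geq 1$ and $N\geq 5$, for every small enough $\ep$ there is a smooth odd function $\bar{y}=(\ep\bar{w},\bar{u})$ on $[0,t_{\ep}]$, where $t_{\ep}:=(2n+1)\gamma^{-1}\ep|\log\ep|$, such that:
\begin{enumerate}
\item its initial values correspond to a datum $\dat_{\ep}$ with $\|\dat_{\ep}-\dat\|_{C^{n}}\leq\ep^{n}$;
\item the function $\bar{Z}:=(\bar{y}_{t},\bar{y}_{x},m_{\ep}(\bar{e}))$ satisfies the bounds required in Proposition~\ref{prop:exist}, with $\Gamma=C_{2}/\ep$, $B=\ep^{-4}$ and $\|\mathcal{R}\|_{H^{2}}\leq\ep^{N-4}$;
\item $\|\bar{u}_{x}(t_{\ep})-\bar{u}_{x}(0)\|+\|\bar{u}_{t}(t_{\ep})-\bar{u}_{t}(0)\|\geq 2\delta$.
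\end{enumerate}
\end{prop}

\begin{proof}
We extend $\kappa$ and $\Pi$ to $-J$ as even functions, and $\Pi$ by zero elsewhere. Let $\phi$ be an odd primitive of $\kappa$ on $J\cup(-J)$, and let $\jj\in\re^{2}$ be a unit vector. We work for $\theta\in[0,\Theta]$, where $\Theta\geq 2$ is for now a free parameter, and we set
\[
\eta(\theta):=\eta_{0}e^{\gamma(\theta-\Theta)}.
\]
The number $\eta_{0}\in(0,1)$ is fixed below. No constant depends on $\Theta$.

\head{Two-scale equations}
In the fast time, system (\ref{eq:string}) reads
\[
w_{\theta\theta}=f_{x},\qquad u_{\theta\theta}=\ep^{2}g_{x},
\qquad\text{where}\quad
f:=m_{\ep}(e)(1+\ep^{2}w_{x}),\quad g:=m_{\ep}(e)u_{x}.
\]
We look for $w=w^{\flat}(\theta,x)+\ep W(\theta,x,\xi)$ and $u=u^{\flat}(\theta,x)+\ep U(\theta,x,\xi)$, evaluated at $\xi=\phi(x)/\ep$. The profiles $W$ and $U$ are $2\pi$-periodic in $\xi$ with zero mean, and they vanish for $x$ outside the support of $\Pi$. With $\mathcal{D}:=\kappa\partial_{\xi}+\ep\partial_{x}$, we have $w_{x}=w^{\flat}_{x}+\mathcal{D}W$ and $u_{x}=u^{\flat}_{x}+\mathcal{D}U$. In this proof $\langle f\rangle$ denotes the mean in $\xi$, and $\tilde{f}:=f-\langle f\rangle$. It suffices to solve
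\begin{equation}
u^{\flat}_{\theta\theta}=\ep^{2}\langle g\rangle_{x},
\qquad
\mathcal{D}\tilde{f}=\ep^{2}W_{\theta\theta},
\qquad
U_{\theta\theta}=\mathcal{D}\tilde{g},
\qquad
w^{\flat}_{\theta\theta}=\langle f\rangle_{x}.
\label{eq:profiles}
\end{equation}
We expand the unknowns in powers of $\ep$, and we call $w^{j},u^{j},W^{j},U^{j}$ the coefficients of $\ep^{j}$.

\head{The leading term}
Let $(A,\sigma,v)$ solve the semilinear system
\begin{equation}
A_{\theta\theta}+\kappa^{2}(S+\sigma)A=0,
\qquad
\sigma_{\theta}-v_{x}=\tfrac{1}{2}AA_{\theta},
\qquad
v_{\theta}-\sigma_{x}=0.
\label{eq:lead}
\end{equation}
At $\theta=0$ we give $A$ the Cauchy data of $\eta\Pi$, and we put $\sigma=A^{2}/4$ and $v=0$. The solution is smooth as long as $(A,A_{\theta},\sigma,v)$ is bounded, and $A$ vanishes outside the support of $\Pi$.

Let $|A|_{1}$ be the norm of $(A,A_{\theta})$ in $C^{1}$ with respect to $x$. As long as $|A-\eta\Pi|_{1}\leq\eta$, integration of $\sigma\pm v$ along characteristics and Lemma~\ref{lemma:Hill} give
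\begin{equation}
\|(\sigma,v)\|_{C^{1}}\leq C\eta^{2},
\qquad
|A-\eta\Pi|_{1}\leq C\int_{0}^{\theta}e^{2\gamma(\theta-\tau)}\eta(\tau)^{3}\,d\tau\leq C\eta^{3}.
\label{eq:leadest}
\end{equation}
For small $\eta_{0}$ these bounds therefore hold on all of $[0,\Theta]$, and $S+\sigma\geq\frac{1}{2}\min S$. We define
\[
u^{0}:=u_{0},
\qquad
U^{0}:=\kappa^{-1}A\sin\xi\;\jj,
\qquad
p^{0}:=u_{0}'+A\cos\xi\;\jj,
\]
and we determine $W^{0}$ and $w^{0}$ by
\[
\kappa W^{0}_{\xi}=\tfrac{1}{2}\left(\langle|p^{0}|^{2}\rangle-|p^{0}|^{2}\right),
\qquad
w^{0}_{\theta\theta}=(S+\sigma)_{x},
\qquad
(w^{0},w^{0}_{\theta})(0)=(w_{0},w_{1}).
\]
The leading strain is $e^{0}=w^{0}_{x}+\frac{1}{2}|u_{0}'|^{2}+\frac{1}{4}A^{2}$. It does not depend on $\xi$, and $1+e^{0}=S+\sigma$ by (\ref{eq:S}) and (\ref{eq:lead}). Hence (\ref{eq:profiles}) holds at order zero.

\head{Linear estimates}
We say that a function of $(\theta,x)$ has \emph{weight $k$} if each of its derivatives, including the function itself, is bounded by $C\Theta^{p}\eta^{k}$. Here $C$ and $p$ may depend on the derivative. The linearization of (\ref{eq:lead}) with sources is
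\begin{equation}
\begin{gathered}
\dot{A}_{\theta\theta}+\kappa^{2}(S+\sigma)\dot{A}+\kappa^{2}A\dot{\sigma}=f_{1},\\
\dot{\sigma}_{\theta}-\dot{v}_{x}=\tfrac{1}{2}(A\dot{A})_{\theta}+f_{2},
\qquad
\dot{v}_{\theta}-\dot{\sigma}_{x}=f_{3},
\end{gathered}
\label{eq:lin}
\end{equation}
where $\dot{A}$ and $f_{1}$ vanish outside the support of $\Pi$. Put $n_{1}:=\eta^{-1}\|(\dot{A},\dot{A}_{\theta})\|_{\infty}$ and $n_{2}:=\|(\dot{\sigma},\dot{v})\|_{\infty}$. Suppose that $f_{1}/\eta$, $f_{2}$, $f_{3}$, $n_{1}(0)$ and $n_{2}(0)$ are $O(\Theta^{p})$. The bound for $\Phi_{1}$ and (\ref{eq:leadest}) give
\[
n_{1}(\theta)\leq C\Theta^{p+1}+C\int_{0}^{\theta}(\eta^{2}n_{1}+n_{2}),
\qquad
n_{2}(\theta)\leq C\Theta^{p+1}+C\int_{0}^{\theta}\eta^{2}n_{1}.
\]
Substituting the second inequality into the first, we obtain
\[
n_{1}(\theta)\leq C\Theta^{p+2}+C\int_{0}^{\theta}(1+\Theta-\tau)\eta(\tau)^{2}n_{1}(\tau)\,d\tau.
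\]
The integral of $(1+\Theta-\tau)\eta^{2}$ over $[0,\Theta]$ is bounded. Thus $n_{1}+n_{2}=O(\Theta^{p+2})$ by Gronwall's lemma.

Differentiating (\ref{eq:lead}) or (\ref{eq:lin}) in $x$ produces again a system of the form (\ref{eq:lin}). The new sources contain only lower derivatives of the unknowns, and each new term in the first equation has a factor coming from $A$ or $\dot{A}$. Derivatives in $\theta$ are recovered from the equations. By induction we obtain the first two of the following facts.
\begin{itemize}
\item[(a)] The function $A$ has weight 1, while $\sigma$ and $v$ have weight 0.
\item[(b)] If $f_{1}$ has weight 1 and $f_{2},f_{3}$ have weight 0, then the solution of (\ref{eq:lin}) with zero data has $\dot{A}$ of weight 1 and $\dot{\sigma},\dot{v}$ of weight 0.
\item[(c)] If $k\geq 1$ and $f_{1}$ has weight $\min\{k,2\}$, then the solution with zero data of $B_{\theta\theta}+k^{2}\kappa^{2}(S+\sigma)B=f_{1}$ has the same weight.
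\end{itemize}
For (c) we argue in the same way, using the bound for $\Phi_{k}$ and $\int_{0}^{\Theta}\|\sigma\|_{\infty}\leq C$.

\head{The correctors}
We call a trigonometric polynomial in $\xi$ \emph{admissible} if its degree does not depend on $\Theta$, its $k$-th coefficient has weight $\min\{|k|,2\}$, and its oscillating part vanishes outside the support of $\Pi$. This class is closed under sums, products and derivatives. It contains the terms of order zero and all smooth functions of $e^{0}$.

Let $j\geq 1$, and suppose that the terms of lower order are known and admissible. Set
\begin{equation}
\dot{e}:=w^{j}_{x}+\kappa W^{j}_{\xi}+p^{0}\cdot(u^{j}_{x}+\kappa U^{j}_{\xi}).
\label{eq:edot}
\end{equation}
Since $m_{0}'=1$, the coefficients of $\ep^{j}$ in (\ref{eq:profiles}) give
\[
\begin{gathered}
u^{j}_{\theta\theta}=F_{1},
\qquad
\kappa\dot{e}_{\xi}=F_{2},\\
U^{j}_{\theta\theta}=\kappa^{2}(S+\sigma)U^{j}_{\xi\xi}+\kappa(\dot{e}p^{0})_{\xi}+F_{3},
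\qquad
w^{j}_{\theta\theta}=\langle\dot{e}\rangle_{x}+F_{4}.
\end{gathered}
\]
The sources are known and admissible. Moreover $F_{1},F_{4}$ do not depend on $\xi$, and $F_{2},F_{3}$ have zero mean. We impose zero Cauchy data on $u^{j},U^{j},w^{j}$, except that $u^{1}_{\theta}(0)=u_{1}$. In particular $u^{1}=\theta u_{1}$.

The first two equations determine $u^{j}$ and the oscillating part of $\dot{e}$. Let $\dot{A}$ be the coefficient of $\cos\xi\;\jj$ in $\kappa U^{j}_{\xi}$, and put
\[
\dot{\sigma}:=\langle\dot{e}\rangle=w^{j}_{x}+u_{0}'\cdot u^{j}_{x}+\tfrac{1}{2}A\dot{A},
\qquad
\dot{v}:=w^{j}_{\theta}.
\]
The last two equations say that $(\dot{A},\dot{\sigma},\dot{v})$ solves a system as in~(b), and that every other Fourier coefficient of $U^{j}$ solves an equation as in~(c). This determines $U^{j}$ and $w^{j}$. The oscillating part of (\ref{eq:edot}) then determines $W^{j}$. All these functions are admissible. By uniqueness they change sign under $(x,\xi)\mapsto(-x,-\xi)$.

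\head{Truncation}
We now choose $\Theta:=t_{\ep}/\ep$, and we define $(\bar{w},\bar{u})$ by keeping the orders $j\leq N$. Every power of $\Theta$ is now negligible with respect to any negative power of $\ep$.

The difference $\dat_{\ep}-\dat$ consists of the values of $(\ep W,\ep W_{\theta},\ep U,U_{\theta})$ at $\theta=0$. These functions have weight 1, and $\eta(0)\leq\ep^{2n+1}$. Hence the $C^{n}$ norm of the difference is $O(\ep^{n+1}\Theta^{p})$, which proves~(1).

By Taylor's formula in $\ep$, the errors in (\ref{eq:profiles}) and their derivatives are $O(\ep^{N+1}\Theta^{p})$. Only the first equation in (\ref{eq:first}) has a residual. Passing to that equation costs a factor $\ep^{-2}$, and two derivatives in $x$ cost another one. Thus $\|\mathcal{R}\|_{H^{2}}\leq\ep^{N-4}$.

The second equation in (\ref{eq:profiles}) shows that $\tilde{f}$ vanishes at orders zero and one. Therefore, for a function $a^{1}(\theta,x)$ of weight 0,
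\begin{gather*}
\bar{a}=S+\sigma+\ep a^{1}+O(\ep^{2}\Theta^{p}),
\qquad
\bar{y}_{x}=(0,p^{0})+O(\ep\Theta^{p}),\\
\bar{y}_{t}=(w^{0}_{\theta},\,u_{1}+\kappa^{-1}A_{\theta}\sin\xi\;\jj)+O(\ep\Theta^{p}),
\end{gather*}
and these expansions can be differentiated in $(\theta,x,\xi)$. By (\ref{eq:lead}) and (\ref{eq:leadest}), the functions $\bar{a}$, $1/\bar{a}$, $\bar{y}_{x}$, $\bar{a}_{x}$, $\ep\bar{Z}_{t}$ and $\ep\bar{Z}_{x}$ are bounded. Once $\ep$ is small, the bound does not depend on $n$ or $N$. The $H^{2}$ norms that define $B$ are $O(\ep^{-3}\Theta^{p})$. This proves~(2).

Finally, $A$ and $A_{\theta}$ are bounded in $C^{1}$, and hence $\cos^{2}\xi$ and $\sin^{2}\xi$ can be replaced by $1/2$ up to a vanishing error. The sum of the squares of the two norms in~(3) is therefore
\[
\frac{1}{2}\fint\left(A^{2}+\kappa^{-2}A_{\theta}^{2}\right)(\Theta)+o(1).
\]
The function $\fint(\Pi^{2}+(\Pi_{\theta}+\gamma\Pi)^{2})$ is periodic in $\theta$, and it never vanishes by uniqueness for (\ref{eq:Hill}). If $\eta_{0}$ is small enough, (\ref{eq:leadest}) shows that the expression above is at least $c\eta_{0}^{2}$. Fixing such an $\eta_{0}$ proves~(3).
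\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Given a smooth solution $u$ of (\ref{eq:K}), we define the longitudinal displacement that makes the strain uniform,
\[
w_{*}(t,x):=\int_{0}^{x}\left(s(t)-\tfrac{1}{2}|u_{x}(t,x')|^{2}\right)dx'.
\]
It is odd and periodic in $x$.

\subsection{Proof of Theorem~\ref{thm:prepared}}

\head{An approximate solution}
Since $\dat$ is prepared, we have $w_{0}=w_{*}(0)$ and $w_{1}=0$. Let $\psi(\theta,x)$ solve
\[
\psi_{\theta\theta}=\psi_{xx},\qquad\psi(0)=0,\qquad\psi_{\theta}(0)=-w_{*t}(0),
\]
and let $\Psi:=\int_{0}^{\theta}\psi_{x}$. Expanding $\psi$ in a sine series shows that both functions are periodic in $\theta$. Let $\alpha$ be the primitive in $x$, with zero mean, of the odd function $w_{*tt}-(1+s)w_{*xx}$. With $\psi$ and $\Psi$ evaluated at $\theta=t/\ep$, we set
\begin{gather*}
\bar{q}:=\left(\ep w_{*t}+\ep\psi_{\theta},\ u_{t}+\ep^{2}(\Psi u_{x})_{x}\right),
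\qquad
\bar{Y}:=\left(\ep w_{*x}+\ep^{2}\psi_{x},\ u_{x}\right),\\
\bar{a}:=1+s+\ep\psi_{x}+\ep^{2}\alpha.
\end{gather*}

We insert these functions into (\ref{eq:first}). Up to $O(\ep^{2})$, both sides of the first equation are equal to
\[
\left(\psi_{xx}+\ep w_{*tt},\ (1+s)u_{xx}+\ep(\psi_{x}u_{x})_{x}\right).
\]
In the second equation we have $\bar{Y}_{t}-\bar{q}_{x}=O(\ep^{2})$. In the third one, both sides are $s'+\psi_{x\theta}+O(\ep^{2})$, because $b_{\ep}=1+O(\ep^{2})$ and $w_{*xt}+u_{x}\cdot u_{xt}=s'$. At $t=0$ the functions $\bar{q}$ and $\bar{Y}$ have the exact initial values, and $\bar{a}$ has an error $O(\ep^{2})$.

For $T<\LS_{K}(u_{0},u_{1})$, let
\[
\Lambda=\Lambda(T):=1+\max_{[0,T]}\left(\|u\|_{H^{5}}+\|u_{t}\|_{H^{4}}\right).
\]
We can eliminate higher time derivatives of $u$ by (\ref{eq:K}), and $s$ is bounded by conservation of energy. Hence there are $C$ and $p$, independent of $T$ and $\ep$, with the following property. If $C\ep\Lambda^{p}\leq 1$, then the bounds of Proposition~\ref{prop:exist} hold with $a_{0}=1/2$, $a_{1}=C$ and
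\[
\Gamma=B=C\Lambda^{p},\qquad r=C\Lambda^{p}\ep^{2}.
\]
Consequently there is $C_{3}$, independent of $T$ and $\ep$, such that the inequality
\begin{equation}
C_{3}\Lambda(T)^{p}(1+T)\leq|\log\ep|
\label{eq:criterion}
\end{equation}
implies $\LS_{\ep}(\dat)>T$ and $\|Z-\bar{Z}\|_{H^{2}}\leq\ep^{2}\exp(C_{3}\Lambda^{p}(1+T))$ on $[0,T]$. For fixed $T$, inequality (\ref{eq:criterion}) holds when $\ep$ is small. This proves statements~(1) and~(2).

\head{Explicit life spans}
If the data have finitely many modes, then $u$ keeps the same modes. By conservation of energy it is global and $\Lambda$ is bounded, so that (\ref{eq:criterion}) holds with $T=c|\log\ep|$.

For analytic data, Theorem~\ref{thm:K} gives $\Lambda(T)\leq C\exp(\beta T)$, and we choose $T=(2p\beta)^{-1}\log|\log\ep|$. For quasi-analytic data it gives $\Lambda(T)\leq C\exp(\exp(\beta T))$, and we choose $T=(2\beta)^{-1}\log\log|\log\ep|$. In both cases $\Lambda(T)^{p}\leq C|\log\ep|^{1/2}$, and (\ref{eq:criterion}) holds for small $\ep$.
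\qed

\subsection{Proof of Theorem~\ref{thm:weak}}

We apply Lemma~\ref{lemma:energy} with
\begin{equation}
\bar{y}:=(\ep w_{*},u).
\label{eq:ref}
\end{equation}
Here $\bar{e}=s+\frac{1}{2}\ep^{2}w_{*x}^{2}$, and hence $\bar{a}=1+s+O(\ep^{2})$ and $\bar{a}_{x}=O(\ep^{2})$. It follows that $\Gamma=O(1)$ and
\[
R=\left(\ep w_{*tt}-\ep^{-1}\bar{a}_{x}-\ep(\bar{a}w_{*x})_{x},\ u_{tt}-(\bar{a}u_{x})_{x}\right)=O(\ep).
\]
Since $|d-\Delta|\leq C\ep$, the conclusion follows.
\qed

\subsection{Proof of Theorem~\ref{thm:unprepared}}

\head{Instability}
We take $\bar{Z}$ and $\dat_{\ep}$ from Proposition~\ref{prop:WKB}, and we solve (\ref{eq:sym}) with $Z(0)=\bar{Z}(0)$. With $T=t_{\ep}$, the left-hand side of (\ref{eq:small}) is
\[
C_{1}\,\ep^{\,N-52-C_{1}C_{2}(2n+1)/\gamma}.
\]
The constants $C_{1}$ and $C_{2}$ do not depend on $N$. We can therefore fix $N$ so large that (\ref{eq:small}) holds for small $\ep$. Then $\LS_{\ep}(\dat_{\ep})>t_{\ep}$ and $\|Z-\bar{Z}\|_{H^{2}}\leq\ep$ on $[0,t_{\ep}]$. Hence $\omega_{\ep}(t_{\ep})\geq 2\delta-C\ep>\delta$.

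\head{Generic failure}
Taut data form an open subset of a Fr\'echet space. For positive integers $j$ and $k$, let $O_{j,k}$ be the set of taut data $\dat$ such that $\omega_{\ep}(t)>1/j$ for some $\ep<1/k$ and some $t<\min\{1/k,\LS_{\ep}(\dat)\}$. This set is open by Theorem~\ref{thm:Kato}, so that its boundary is nowhere dense. The prepared data also form a nowhere dense set.

Let $\dat$ be unprepared and outside all these boundaries. By statement~(1) there is $j$ such that $\dat$ belongs to the closure of $O_{j,k}$ for every $k$. Therefore $\dat\in O_{j,k}$ for every $k$, which provides $\ep_{k}$ and $t_{k}$.

By Lemma~\ref{lemma:energy}, every energy solution with $\ep=\ep_{k}$ coincides with the classical one on $[0,t_{k}]$. Uniform convergence to a limit that is continuous in time would force $\omega_{\ep_{k}}(t_{k})\to 0$, a contradiction.
\qed

\subsection{Proof of Theorem~\ref{thm:3d}}

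Let $G_{j}$ and $T_{j}$ be the columns of $G$ and $G\Sigma$. The index $\beta$ takes the values 2 and~3. We put $P:=G_{1}$, $e:=E_{11}$ and $a:=m_{\ep}(e)$, so that $P=\ep^{-1}\ii+y_{x}$ and $e=\frac{1}{2}(|P|^{2}-\ep^{-2})$, as for the string. We use again the function (\ref{eq:ref}), which depends only on $(t,x)$, and we set $z:=y-\bar{y}$.

\head{Reduction of the stress}
By uniqueness of the minimizer and by symmetry, $E^{*}(e)=\operatorname{diag}(e,\zeta(e),\zeta(e))$ and $D\cW_{\ep}(E^{*}(e))=a\,\ii\otimes\ii$. Here $\zeta(0)=0$, and $\zeta$ is Lipschitz uniformly in $\ep$ by the implicit function theorem. Put $X:=E-E^{*}(e)$, so that $X_{11}=0$. Then $\cW_{\ep}(E)-M_{\ep}(e)$ is comparable with $|X|^{2}$, and
\begin{equation}
\Sigma-a\,\ii\otimes\ii=O(|X|),
\qquad
\Sigma-a\,\ii\otimes\ii=\mathbb{C}X+O(|X|^{2}),
\label{eq:Sigma}
\end{equation}
where $\mathbb{C}:=D^{2}\cW_{\ep}(E^{*}(e))$.

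On the space $\{X_{11}=0\}$, the linear forms $(\mathbb{C}X)_{11}$ and $\sum_{\beta}(\mathbb{C}X)_{\beta\beta}$ are invariant under the orthogonal maps that fix $\ii$. Hence both are multiples of $X_{22}+X_{33}$, and by convexity the second multiple is at least $\nu_{0}$. Thus there is a uniformly bounded and uniformly Lipschitz function $\chi$ such that
\begin{equation}
\Sigma_{11}-a=\chi(e)(\Sigma_{22}+\Sigma_{33})+O(|X|^{2}).
\label{eq:chi}
\end{equation}

\head{The energy inequality}
Let $\cE$ be defined as in Lemma~\ref{lemma:energy}, with averages over $\Omega$, and set
\[
\cE_{3}:=\cE+\fint\left(\cW_{\ep}(E)-M_{\ep}(e)\right),
\qquad
\mathcal{Q}:=|z_{x}|^{2}+|e-\bar{e}|^{2}+|X|^{2}.
\]
Then $\cE_{3}$ is comparable with $\|z_{t}\|^{2}+\fint\mathcal{Q}$, and it equals the three-dimensional energy minus $\mathcal{B}$. The computation of $\mathcal{B}'$ produces no boundary terms, because $\bar{y}_{t}$ and $\langle z\rangle$ vanish at the ends. The only change in (\ref{eq:B}) is that $aP$ is replaced by
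\[
T_{1}=aP+\mathcal{N},
\qquad
\mathcal{N}:=(\Sigma_{11}-a)P+\sum_{\beta}\Sigma_{1\beta}G_{\beta}.
\]
Therefore
\begin{equation}
\cE_{3}(t)\leq\cE_{3}(0)+C\int_{0}^{t}\left(\cE_{3}+\ep\cE_{3}^{1/2}\right)+\int_{0}^{t}\fint\mathcal{N}\cdot\bar{P}_{t}.
\label{eq:E3}
\end{equation}
The last integrand is a priori of size $|X|/\ep$. We show that, up to quadratic terms, it is the work of the stresses $T_{2}$ and $T_{3}$ on a test function.

\head{The defect as a virtual work}
Consider the matrices, depending only on $(t,x)$,
\[
K_{1}:=\frac{\bar{P}\otimes\bar{P}_{t}-\bar{P}_{t}\otimes\bar{P}}{|\bar{P}|^{2}},
\qquad
K_{2}:=\frac{\ep^{2}\,\bar{e}_{t}\,\chi(\bar{e})}{1+2\ep^{2}\zeta(\bar{e})}\,I,
\qquad
K:=K_{1}+K_{2}.
\]
They are $O(\ep)$ together with their first derivatives. Since $K_{1}$ is skew and $\Sigma$ is symmetric,
\[
\sum_{\beta}T_{\beta}\cdot K_{1}G_{\beta}=\sum_{\beta}\Sigma_{1\beta}\,P\cdot K_{1}G_{\beta}.
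\]
Using $|G_{\beta}|\leq 2/\ep$ and $\bar{P}\cdot G_{\beta}=2X_{1\beta}-z_{x}\cdot G_{\beta}$, we find
\[
P\cdot K_{1}G_{\beta}
=\bar{P}_{t}\cdot G_{\beta}-\bar{e}_{t}\frac{\bar{P}\cdot G_{\beta}}{|\bar{P}|^{2}}+z_{x}\cdot K_{1}G_{\beta}
=\bar{P}_{t}\cdot G_{\beta}+O(\mathcal{Q}^{1/2}).
\]

Moreover $\ep^{2}G^{T}G=I+2\ep^{2}E$, and hence (\ref{eq:Sigma}) gives
\[
\ep^{2}\sum_{\beta}T_{\beta}\cdot G_{\beta}=(1+2\ep^{2}\zeta(e))(\Sigma_{22}+\Sigma_{33})+O(|X|^{2}).
\]
Here and in (\ref{eq:chi}) we can replace $e$ by $\bar{e}$ in $\zeta$ and $\chi$, at the cost of an error $O(\mathcal{Q})$. Since $P\cdot\bar{P}_{t}=\bar{e}_{t}+O(|z_{x}|)$, we obtain
\[
\sum_{\beta}T_{\beta}\cdot K_{2}G_{\beta}=(\Sigma_{11}-a)\,P\cdot\bar{P}_{t}+O(\mathcal{Q}).
\]
Adding the two contributions, and recalling that $\Sigma_{1\beta}=O(|X|)$, we conclude that
\begin{equation}
\mathcal{N}\cdot\bar{P}_{t}=\sum_{\beta}T_{\beta}\cdot KG_{\beta}+O(\mathcal{Q}).
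\label{eq:work}
\end{equation}

\head{Conclusion}
We test the equation with $\varphi:=K(\rho-\langle\rho\rangle)=K(z-\langle z\rangle)$, for which $\partial_{\beta}\varphi=KG_{\beta}$. The functions $\varphi$, $\varphi_{t}$ and $\varphi_{x}$ have zero mean on cross sections. We can therefore subtract $\bar{y}_{t}$ from $y_{t}$, and $\bar{a}\bar{P}$ from $T_{1}$, and we get
\[
\int_{0}^{t}\fint\sum_{\beta}T_{\beta}\cdot KG_{\beta}
=-\left[\fint z_{t}\cdot\varphi\right]_{0}^{t}
+\int_{0}^{t}\fint\left(z_{t}\cdot\varphi_{t}-(T_{1}-\bar{a}\bar{P})\cdot\varphi_{x}\right).
\]
Since $|\rho-\langle\rho\rangle|\leq Ch/\ep$, we have
\[
|\varphi|\leq Ch,
\qquad
\|\varphi_{t}\|+\|\varphi_{x}\|\leq C\left(\ep\cE_{3}^{1/2}+h\right).
\]
From $T_{1}-\bar{a}\bar{P}=(a-\bar{a})P+\bar{a}z_{x}+\mathcal{N}$ we also have $\|T_{1}-\bar{a}\bar{P}\|\leq C\ep^{-1}\cE_{3}^{1/2}$. Inserting these bounds and (\ref{eq:work}) into (\ref{eq:E3}), we obtain
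\[
\cE_{3}(t)\leq\cE_{3}(0)+Ch\left(\cE_{3}(0)^{1/2}+\cE_{3}(t)^{1/2}\right)
+C\int_{0}^{t}\left(\cE_{3}+\left(\ep+\frac{h}{\ep}\right)\cE_{3}^{1/2}\right).
\]
The inequalities of Young and Gronwall give $\cE_{3}(t)\leq C(\cE_{3}(0)+\ep^{2}+h^{2}/\ep^{2})$. Since $E^{*}$ is Lipschitz, $\cE_{3}^{1/2}+\ep$ is comparable with $d_{3}+\ep$, and the proof is complete.
\qed

\begin{rmk}[Prepared configurations of the cylinder]\label{rmk:3d}
Let $n_{2}(x)$ and $n_{3}(x)$ be orthonormal vectors perpendicular to $\bar{P}(0,x)$, chosen so that $n_{\beta}'=O(\ep)$. Consider the initial values
\[
\rho(0)=\frac{x\ii}{\ep}+\bar{y}(0)+\frac{\sqrt{1+2\ep^{2}\zeta(s(0))}}{\ep}\,(x_{2}n_{2}+x_{3}n_{3}),
\qquad
\rho_{t}(0)=(0,u_{1}).
\]
For $h\leq\ep$ they satisfy $P=\bar{P}+O(h)$ and $E=E^{*}(s(0))+O(\ep^{2}+h/\ep)$, and hence $d_{3}(0)=O(\ep+h/\ep)$. The term $h/\ep$ is the bending strain. For these initial values, every family of energy solutions converges to the solution of Kirchhoff's equation as $\ep\to 0$ and $h/\ep\to 0$.
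\end{rmk}

\end{document}
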